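# Coherence-Optimal Sampling and the Power of Function Values in Randomized and Average-Case $L_p$ Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functions are usually approximated from point values, while the best attainable rate of convergence is defined through arbitrary linear measurements. Novak and Woźniakowski introduced the *power function* to measure the largest possible loss of rate, and asked for its values in the randomized and average-case settings when the error is measured in $L_p$, $p\ne2$. We determine these values for all $1\le p\le\infty$ and all rates. With $\gamma=(1/2-1/p)_+$, randomized sampling loses at most $\gamma$ from the rate in Hilbert spaces and at most $1/2+\gamma$ in Banach spaces, and both losses occur. For Gaussian measures there is no loss, not even a logarithmic one. The upper bounds rest on coherence-optimal sampling, that is, sampling guided by a Christoffel function, after a greedy choice of the subspace and of the measure. Explicit examples show sharpness.

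## 1. Introduction

A simulation code or an experiment typically returns the value of a function at a chosen input. Fourier coefficients and other linear measurements are easier to analyze, but are seldom available. It is therefore useful to know how much accuracy can be lost when only point values are used.

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space and $1\le p\le\infty$. Throughout, $F$ is a separable real Banach space of functions on $\Omega$, continuously and injectively embedded in $L_p=L_p(\mu)$, on which point evaluations are continuous. Its unit ball is $B_F$. An algorithm $A_n$ is a measurable procedure that makes at most $n$ measurements of $f\in F$, possibly adaptively, and returns an element of $L_p$. The measurements are arbitrary continuous linear functionals ("all") or point evaluations ("std").

In the *randomized setting* the algorithm may use random numbers, and the minimal errors are

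$$e_n^{\rm ran,\,all/std}:=\inf_{A_n}\ \sup_{f\in B_F}\big(\mathbb E\|f-A_n(f)\|_p^2\big)^{1/2}.$$

In the *average-case setting* the algorithm is deterministic, the input is a centered Gaussian random element $X$ of $F$, and

$$e_n^{\rm avg,\,all/std}:=\inf_{A_n}|||X-A_n(X)|||.$$

Here $|||Y|||:=(\mathbb E\|Y\|_p^p)^{1/p}$ for $p<\infty$, and $|||Y|||:=\mathbb E\|Y\|_\infty$ for $p=\infty$.

The *rate* of a sequence $(e_n)$ is the supremum of all $\beta\ge0$ with $n^\beta e_n\to0$, and is zero if there is no such $\beta$. The power function $\ell(r,p)$ of [2] is the infimum of $\mathrm{rate}(e_n^{\rm std})/r$ over all problems with $\mathrm{rate}(e_n^{\rm all})=r$. A superscript indicates the setting, and whether $F$ ranges over Hilbert (H) or Banach (B) spaces.

For $p=2$ it is known that $\ell^{\rm ran\text{-}H}=\ell^{\rm avg\text{-}H/B}=1$ [3, 4]. Sharper forms of the randomized result were obtained in [5, 6, 7]. For $p\ne2$, the randomized and average-case power functions are among the open problems of [2, Sections 3 and 4]. Sobolev embeddings show that randomized sampling can lose $1/2-1/p$ in Hilbert spaces when $p>2$; see [8, 9] and the discussion in [2]. Much of the later work concerns deterministic worst-case errors [10, 11], and the $L_p$ bounds of [11] involve the Christoffel functions of given subspaces.

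The closest recent work is that of Krieg, Novak and Ullrich [12]. They show that, on unit balls, adaption and randomization gain at most a factor of order $n$ over deterministic linear information, and $n^{1/2}$ if the source or target space is Hilbert. They also treat function values in the uniform norm. The Banach cases $p=2$ and $p=\infty$ of our randomized upper bound are essentially consequences of their results. Combined with known sampling theorems, those results do not give the correct exponent for other $p$.

### 1.1. Contributions of This Work

We determine the randomized and average-case power functions for every $r>0$ and $1\le p\le\infty$. Our starting point is the coherence-optimal sampling of Hampton and Doostan [1], which recovers functions near a given $m$-dimensional subspace of $L_2$ from $O(m\log m)$ values. Here neither the subspace nor a suitable Hilbert norm is given. We construct both from the existence of an unknown, adaptive and randomized algorithm that uses linear measurements.

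We also show that the loss in Banach spaces remains $1/2$ for all $1\le p\le2$. This exceeds the loss $1-1/p$ seen in Sobolev embeddings when $p<2$. It is caused by the ability of adaptive linear measurements to sample from a vector in $\ell_1$.

For Gaussian measures we prove a non-asymptotic inequality with absolute constants, valid for all $p$ including $p=\infty$.

Section 2 gives definitions and the main theorems, and Section 3 describes the sampling methods. Section 4 constructs the extremal examples, and Section 5 contains the proofs.

## 2. Review, Definitions and Recovery Results

### 2.1. Sampling Definitions

We write $|\cdot|$ for Euclidean and abstract Hilbert norms, and set

$$\gamma:=\Big(\frac12-\frac1p\Big)_+,\qquad \tau:=\begin{cases}1/2&\text{in the Hilbert case},\\ 1&\text{in the Banach case},\end{cases}\qquad \lambda:=\tau-\frac12+\gamma .$$

Constants $C,c,C_0,\dots$ depend at most on $p$ and $r$. We use three standard facts on Gaussian vectors [13]: Anderson's inequality, the equivalence of the median and all moments of a norm, and the Sudakov–Fernique inequality.

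When $p=\infty$, there is a countable set $D\subset\Omega$ with $\|f\|_\infty=\sup_D|f|$ for all $f\in F$. Indeed, such a set exists for a dense sequence in $F$, and the identity extends by continuity. In this case we take all points from $D$.

For a finite-dimensional space $W$ of functionals, let $R_W:=X-\mathbb E[X\mid L(X),\,L\in W]$. For Gaussian measures, non-adaptive measurements and conditional means are optimal [14, Chapter 6]. Hence

$$e_n^{\rm avg,\,all/std}=\inf_W|||R_W|||,\tag{1}$$

where $W$ is spanned by $n$ functionals of the respective type.

### 2.2. Coherence Parameter Definition

Let $V\subset L_2(\nu)$ have an orthonormal basis $\psi_1,\dots,\psi_m$, and let $B^2:=\sum_k\psi_k^2$ be its (inverse) Christoffel function. If points are drawn with density $\rho$ and weighted by $1/\rho$, the *coherence* is $\sup B^2/\rho$. It is at least $m$, with equality for $\rho=B^2/m$. With this choice, a matrix Chernoff bound shows that $O(m\log m)$ points preserve the norm on $V$ up to a constant [1, 6]. For $1\le q<2$, the same role is played by the density of Lewis, under which the Christoffel function becomes constant.

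**Lemma 2.1** ([1, 6] for $q=2$; [15, 16] for $q<2$). *Let $1\le q\le2$, $m\ge2$, and let $V\subset L_q(\nu)$ have dimension at most $m$. There is a random measure $\hat\nu$ with at most $Cm(\log m)^C$ atoms and $\mathbb E\hat\nu\le\nu$ such that, with probability at least $9/10$,*

$$\|v\|_{L_q(\nu)}\le C\|v\|_{L_q(\hat\nu)}\qquad\text{for all }v\in V.$$

The statement in [16] is for finitely supported $\nu$. The general case follows by first drawing a large importance sample, which preserves the norm on $V$ by the law of large numbers. This preliminary step uses no function values.

### 2.3. Convergence Theorems

Our first theorem bounds the loss in the randomized setting.

**Theorem 2.1.** *Let $1\le p\le\infty$ and $r>0$. Suppose that*

$$e_k^{\rm ran,all}\le A(k+1)^{-r}\qquad\text{for all }k\ge0.\tag{2}$$

*Then $e_n^{\rm ran,std}\le CA\,n^{\lambda-r}(\log n)^C$ for all $n\ge2$.*

The exponent cannot be improved.

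**Theorem 2.2.** *For every $1\le p\le\infty$ and $r>0$, in both the Hilbert and the Banach case, there is a space $F$ with*

$$\mathrm{rate}(e_n^{\rm ran,all})=r\qquad\text{and}\qquad\mathrm{rate}(e_n^{\rm ran,std})\le(r-\lambda)_+.$$

In the average-case setting nothing is lost.

**Theorem 2.3.** *For every $1\le p\le\infty$, every centered Gaussian $X$, and all integers $s\ge0$ and $n,b\ge1$,*

$$e^{\rm avg,std}_{s+4bn}\le2\,e_n^{\rm avg,all}+2^{1-b}\,e_s^{\rm avg,std}.\tag{3}$$

*In particular, if $e_n^{\rm avg,all}\le A(n+1)^{-r}$ for all $n\ge0$, then $e_n^{\rm avg,std}\le CA(n+1)^{-r}$ for all $n\ge0$.*

Applying Theorems 2.1 and 2.3 with every exponent below the rate gives the power functions.

**Corollary 1.** *For all $r>0$ and $1\le p\le\infty$,*

$$\ell^{\rm ran\text{-}H}(r,p)=\Big(1-\frac{\gamma}{r}\Big)_+,\qquad \ell^{\rm ran\text{-}B}(r,p)=\Big(1-\frac{1/2+\gamma}{r}\Big)_+,\qquad \ell^{\rm avg\text{-}H/B}(r,p)=1 .$$

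**Remark.** The corollary does not depend on which moment defines the error. It is also unchanged if $n$ bounds only the expected number of measurements of a randomized algorithm. Our lower bounds concern events of constant probability, and stopping after a large multiple of $n$ measurements changes these probabilities only slightly.

## 3. Sampling Methods

We now describe the methods behind Theorems 2.1 and 2.3. The proofs are deferred to Section 5.

### 3.1. Coherence-optimal Sampling

The first task is to find a subspace. Let $q=p$ and $\nu=\mu$ if $p\le2$. If $2<p<\infty$, let $q=2$ and $d\nu=w\,d\mu$, where $w\ge0$ and $\|w\|_{p/(p-2)}\le1$. In both cases $\|h\|_{L_q(\nu)}\le\|h\|_p$ for all $h$, by Hölder's inequality.

**Theorem 3.1.** *Assume (2) and $p<\infty$. For every such $\nu$ and every $m\ge1$, there is a subspace $V\subset F$ of dimension at most $m$ with*

$$\sup_{f\in B_F}\ \inf_{v\in V}\|f-v\|_{L_q(\nu)}\le\delta_m:=CA\,m^{\tau-1/2-r}.$$

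Fix dense sequences in $V$ and in $B_F$, and a suitable constant $C_1$. Given $f\in B_F$, the method has three steps.

1. Draw $\hat\nu$ from Lemma 2.1 and evaluate $f$ at its atoms.
2. Let $\hat v$ be the first element of the sequence in $V$ with $\|f-\hat v\|_{L_q(\hat\nu)}\le11\delta_m$.
3. Repeat steps 1 and 2 independently $L$ times. Return the first element $\hat f$ of the sequence in $B_F$ that lies within $2C_1\delta_m$, in $L_q(\nu)$, of more than half of the functions $\hat v$.

If a required element does not exist, we use $0$ instead.

### 3.2. Choice of the Measure for $2<p<\infty$

For $p>2$ the method controls only a weighted $L_2$ error. The next theorem provides a weight for which this suffices. The weight is a power of a sum of squares, as in Section 2.2, formed from greedily chosen elements of $B_F$.

**Theorem 3.2.** *Assume (2) and $2<p<\infty$. For every $m\ge1$ there is $w\ge0$ with $\|w\|_{p/(p-2)}\le1$ such that*

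$$\|f\|_p\le C\,m^\gamma\|f\|_{L_2(w\mu)}+CA\,m^{\lambda-r}\qquad\text{for all }f\in B_F.$$

### 3.3. Greedy Sampling for Gaussian Measures

For Gaussian inputs, we repeatedly sample where a regularized Christoffel function is large compared with the error left by the optimal linear measurements. The result is a statement about Hilbert spaces.

**Theorem 3.3.** *Let $Z$ be a subset of a Hilbert space, $W$ a subspace of dimension at most $n$, and $\varepsilon=2^{-b}$ with $n,b\ge1$. There are at most $2bn$ elements of $Z$ whose span $S$ satisfies*

$$\operatorname{dist}(z,S)^2\le4\operatorname{dist}(z,W)^2+3\varepsilon^2|z|^2\qquad\text{for all }z\in Z.$$

**Remark.** The determinant argument behind this theorem is related to the analysis of greedy reduced bases [17] and to information-gain bounds for Gaussian processes [18]. What we need is that the comparison with $W$ holds separately for each $z$.

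## 4. Examples

The spaces in Theorem 2.2 are direct sums of finite-dimensional blocks. In what follows, $k\ge16$ is a multiple of $4$.

### 4.1. Spikes

For $p\ge2$, take the counting measure on $\{1,\dots,k\}$. Let $F_k=\ell_2^k$ in the Hilbert case and $F_k=\ell_1^k$ in the Banach case. Linear measurements locate large coordinates quickly, while point values do not. These blocks are standard, and their approximation from linear measurements is studied in [8, 19].

### 4.2. Manufactured Functions on a Cube

For $p<2$ in the Banach case, let $\Sigma=\{-1,1\}^k$. The domain is the disjoint union of $\{1,\dots,k\}$, with mass $1/k$ at each point, and $\Sigma$, with mass $2^{-krp}$ at each point. To $x\in\ell_1(\Sigma)$ we associate the function

$$f_x(j):=\sum_{\sigma\in\Sigma}x_\sigma\sigma_j\quad(1\le j\le k),\qquad f_x(\sigma):=x_\sigma\quad(\sigma\in\Sigma).$$

Let $F_k$ consist of these functions, with norm $\|x\|_1$. The points of $\Sigma$ make the embedding injective, and contribute at most $2^{-kr}\|x\|_1$ to the $L_p$ norm.

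For $x=e_\sigma$, the value at $j$ reveals one bit of $\sigma$. By contrast, adaptive linear measurements can draw a sample from $|x|$, and averaging such samples converges at rate $1/2$.

In both families $\|f\|_p\le2$ on the unit ball, and the following holds.

**Theorem 4.1.**

*(a) For every $n\ge2$, there is a randomized algorithm on $F_k$ with at most $Cn\log n\log k$ linear measurements. Its error is at most $Cn^{-r}$ if $k\le n$, and at most $C(n^{-\lambda}+n^{-r})$ if $k>n$.*

*(b) Every randomized algorithm on $F_k$ with at most $k/4$ function values has error at least $c>0$.*

## 5. Proofs of Theorems in Sections 2–4

We first turn hypothesis (2) into a statement about finite families of functions. The lemma is a form of Heinrich's Gaussian lower bound [20], and we include the short proof.

**Lemma 5.1.** *Let $f_1,\dots,f_m\in F$, let $g$ be a standard Gaussian vector in $\mathbb R^m$, and let $\Gamma:=(\mathbb E\|\sum_ig_if_i\|_F^2)^{1/2}$. If $\eta>e_k^{\rm ran,all}$, there is an orthogonal projection $P$ on $\mathbb R^m$ with $\operatorname{rank}(I-P)\le k$ and*

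$$\mathbb E\Big\|\sum_i(Pg)_if_i\Big\|_p\le C\,\Gamma\eta .$$

*Proof.* We may assume $\Gamma>0$. Apply an algorithm with error at most $\eta$ to the input $\sum_ig_if_i/(4\Gamma)$. This input lies in $B_F$ with probability at least $15/16$. By Chebyshev's inequality, the error is at most $4\eta$ with probability at least $7/8$. Fix the internal randomness so that this remains true.

Conditionally on the $k$ measurements, the output is fixed and $g$ is distributed as a translate of $Pg$. Here $P$ is an orthogonal projection of corank at most $k$ that depends on the measurements. So, for some such $P$, the vector $Y=\sum_i(Pg)_if_i$ lies in some ball of radius $16\Gamma\eta$ with probability at least $7/8$. By Anderson's inequality the ball may be centered at $0$. The median of $\|Y\|_p$ is comparable to its mean, which gives the claim. ∎

If all $f_i$ lie in $B_F$, then $\Gamma\le m^\tau$. Write $\mathbf f(x)=(f_1(x),\dots,f_m(x))$. The standard deviation of $Y(x)$ is $|P\mathbf f(x)|$, so $\||P\mathbf f|\|_p\le C\,\mathbb E\|Y\|_p$. For $p=\infty$ the left side denotes the supremum over $D$. Thus, under (2), for every $k\ge0$ there is $P$ with

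$$\operatorname{rank}(I-P)\le k,\qquad \big\||P\mathbf f|\big\|_p\le CA\,m^\tau(k+1)^{-r}.\tag{4}$$

### 5.1. Proof of Theorem 3.1

We use a triangular determinant, as in [12, 17]. Let $\delta>0$. Choose $f_1,f_2,\dots\in B_F$, for as long as possible, so that each has $L_q(\nu)$-distance greater than $\delta$ from the span of its predecessors. It suffices to show that $m$ steps are possible only if $\delta\le CAm^{\tau-1/2-r}$.

Suppose that $m$ steps are made, and let $q'\ge2$ be the conjugate exponent of $q$. By the Hahn–Banach theorem, there are $\varphi_j$ in the unit ball of $L_{q'}(\nu)$ with

$$\int\varphi_jf_i\,d\nu=0\quad(i<j),\qquad \int\varphi_jf_j\,d\nu>\delta .$$

Put $\Phi=(\varphi_1,\dots,\varphi_m)$. The matrix $M=\int\Phi\,\mathbf f^{T}d\nu$ is triangular, so $|\det M|>\delta^m$. Since $q'\ge2$, we have $\||\Phi|\|_{L_{q'}(\nu)}\le\sqrt m$.

With $P$ from (4), the nuclear norm of $MP$ is at most

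$$\int|\Phi|\,|P\mathbf f|\,d\nu\le\sqrt m\,\big\||P\mathbf f|\big\|_{L_q(\nu)}\le CA\,m^{\tau+1/2}(k+1)^{-r}.$$

The matrix $M-MP$ has rank at most $k$. Hence the singular values satisfy

$$s_{2k+1}(M)\le s_{k+1}(MP)\le CA\,m^{\tau+1/2}(k+1)^{-r-1}.$$

It follows that $s_l(M)\le CAm^{\tau+1/2}l^{-r-1}$ for $1\le l\le m$. Taking the geometric mean and using $m!\ge(m/e)^m$ gives $\delta\le CAm^{\tau-1/2-r}$. ∎

### 5.2. Proof of Theorem 3.2

Let $\delta=C_0Am^{\lambda-r}$, with $C_0$ to be chosen. Put $U_0=0$ and $U_j^2=f_1^2+\dots+f_j^2$. While $j<m$, choose if possible $f_{j+1}\in B_F$ with

$$\|f_{j+1}\|_p=\delta,\qquad\int f_{j+1}^2U_j^{p-2}\,d\mu\le\delta^p .$$

For $a,a'\ge0$ we have $(a+a')^{p/2}\le a^{p/2}+C(a'a^{p/2-1}+a'^{\,p/2})$. Therefore

$$\|U_j\|_p^p\le C_2\,j\,\delta^p,\tag{5}$$

where $C_2$ depends only on $p$.

Suppose that the construction stops at some $j<m$. Define

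$$w:=U_j^{p-2}\big/(C_2m\delta^p)^{1-2/p}.$$

By (5), $\|w\|_{p/(p-2)}\le1$. Every $f\in B_F$ with $\|f\|_p=\delta$ satisfies $\int f^2w\,d\mu>\delta^2(C_2m)^{-2\gamma}$. By scaling, every $f\in B_F$ with $\|f\|_p\ge\delta$ satisfies $\|f\|_p\le(C_2m)^\gamma\|f\|_{L_2(w\mu)}$. This is the assertion.

It remains to exclude $m$ steps. Suppose they occur, and write $U=U_m=|\mathbf f|$. Take $P$ from (4) with $k=\lfloor cm\rfloor$, and set

$$Q=I-P,\qquad \kappa_i=Q_{ii},\qquad z_i=(Q\mathbf f)_i .$$

Then $\sum_i\kappa_i\le k$. Pointwise, $|z_i|\le\sqrt{\kappa_i}\,U$ and $\sum_iz_i^2\le U^2$. Summing over the indices with $\kappa_i>0$, we obtain

$$\sum_i\kappa_i^{1-p/2}|z_i|^p\le U^{p-2}\sum_iz_i^2\le U^p .$$

Hölder's inequality and (5) now give

$$\sum_i\|z_i\|_p^2=\sum_i\kappa_i^{1-2/p}\big(\kappa_i^{1-p/2}\|z_i\|_p^p\big)^{2/p}\le k^{1-2/p}\|U\|_p^2\le c^{2\gamma}C_2^{2/p}\,m\delta^2 .$$

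Choose $c=c(p)$ so that the right side is at most $m\delta^2/4$. Since $\|f_i\|_p=\delta$ and $(P\mathbf f)_i=f_i-z_i$, the triangle inequality gives $\sum_i\|(P\mathbf f)_i\|_p^2\ge m\delta^2/4$. As $p>2$,

$$\big\||P\mathbf f|\big\|_p^p\ge\sum_i\|(P\mathbf f)_i\|_p^p\ge m(\delta/2)^p .$$

By (4) and $k+1\ge cm$, we get $\delta\le CAm^{\tau-1/p-r}=CAm^{\lambda-r}$, with $C$ independent of $C_0$. Taking $C_0>C$ gives a contradiction. ∎

### 5.3. Proof of Theorem 2.1

By (2) with $k=0$ and symmetry, $\|f\|_p\le A$ on $B_F$. We may therefore assume that $r>\lambda$ and that $n$ is large.

*The case $p<\infty$.* We use the method of Section 3.1, with the weight of Theorem 3.2 if $p>2$. Let $f\in B_F$, and choose $v^*\in V$ with $\|f-v^*\|_{L_q(\nu)}\le\delta_m$.

Since $\mathbb E\hat\nu\le\nu$, Markov's inequality gives $\|f-v^*\|_{L_q(\hat\nu)}\le10\delta_m$ with probability at least $9/10$. On this event $\hat v$ exists and $\|\hat v-v^*\|_{L_q(\hat\nu)}\le21\delta_m$. By Lemma 2.1, for a suitable $C_1$,

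$$\|f-\hat v\|_{L_q(\nu)}\le C_1\delta_m$$

with probability at least $4/5$.

Take $L=\lceil C\log m\rceil$. By Hoeffding's inequality, more than half of the runs satisfy this bound, except with probability $m^{-2r}$. In that case $\hat f$ exists. It is within $2C_1\delta_m$ of the result of at least one successful run, so

$$\|f-\hat f\|_{L_q(\nu)}\le3C_1\delta_m .$$

For $p\le2$ this is the bound $\|f-\hat f\|_p\le CAm^{\lambda-r}$. For $p>2$ the same bound follows from Theorem 3.2 applied to $(f-\hat f)/2\in B_F$, because $m^\gamma\delta_m=CAm^{\lambda-r}$.

On the exceptional event, $\|f-\hat f\|_p\le2A$. The root-mean-square error is therefore at most $CAm^{\lambda-r}$. The method uses at most $Cm(\log m)^C$ function values, and we take the largest $m$ for which this is at most $n$.

*The case $p=\infty$.* For as long as possible, choose $f_j\in B_F$ vanishing at $x_1,\dots,x_{j-1}$, and a point $x_j\in D$ with $|f_j(x_j)|>\delta$. If $n$ steps are made, the matrix $M=(f_i(x_j))_{j,i}$ is triangular and $|\det M|>\delta^n$.

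By (4) with $m=n$, the Frobenius norm of $MP$ is at most $CAn^{\tau+1/2}(k+1)^{-r}$. As in Section 5.1, this gives $s_l(M)\le CAn^{\tau+1/2}l^{-r-1/2}$, and hence $\delta\le CAn^{\tau-r}=CAn^{\lambda-r}$.

For any larger $\delta$ the construction stops with fewer than $n$ points. Every $f\in B_F$ vanishing at these points then has $\|f\|_\infty\le\delta$. Any element of $B_F$ consistent with the data thus has error at most $2\delta$. A linear algorithm does at least as well [2, Remark 1]. ∎

### 5.4. Proof of Theorem 3.3

We may assume that $Z$ consists of unit vectors. Given $z_1,\dots,z_t$ with Gram matrix $G_t$, define

$$\rho_t(z):=\min_{a\in\mathbb R^t}\Big(\Big|z-\sum_ia_iz_i\Big|^2+\varepsilon^2|a|^2\Big)=\varepsilon^2\Big\langle z,\Big(\varepsilon^2I+\sum_iz_i\otimes z_i\Big)^{-1}z\Big\rangle .$$

Up to the factor $\varepsilon^2$, this is the regularized Christoffel function of the selected vectors. For as long as possible, choose $z_{t+1}\in Z$ with

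$$\varepsilon^2+\rho_t(z_{t+1})>4\big(\varepsilon^2+\operatorname{dist}(z_{t+1},W)^2\big).\tag{6}$$

If there is no such vector, the conclusion holds, because $\operatorname{dist}(z,S)^2\le\rho_t(z)$.

To bound the number of steps, let $G_t^\perp$ be the Gram matrix of the projections of $z_1,\dots,z_t$ onto $W^\perp$. By the Schur complement formula, adding $z_{t+1}$ multiplies $\det(\varepsilon^2I+G_t)$ by $\varepsilon^2+\rho_t(z_{t+1})$. It multiplies $\det(\varepsilon^2I+G_t^\perp)$ by at most $\varepsilon^2+\operatorname{dist}(z_{t+1},W)^2$.

The matrix $G_t-G_t^\perp$ is positive semidefinite, with rank at most $n$ and trace at most $t$. Therefore (6) and the arithmetic-geometric mean inequality give

$$4^t\le\frac{\det(\varepsilon^2I+G_t)}{\det(\varepsilon^2I+G_t^\perp)}\le\Big(1+\frac{t}{n\varepsilon^2}\Big)^n .$$

If $y=t/n\ge1$, then $4^y\le(1+y)\varepsilon^{-2}\le2^y\varepsilon^{-2}$, so $y\le2b$. In all cases $t\le2bn$. ∎

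### 5.5. Proof of Theorem 2.3

We identify a functional $L$ with the square-integrable random variable $L(X)$. For every $W$, the variance of $L(R_W)$ is then $\operatorname{dist}(L,W)^2$.

Let $\dim W\le n$, and apply Theorem 3.3 to the set of all $X(x)\pm X(y)$. We obtain a space $S$, spanned by at most $4bn$ point evaluations, that contains the selected elements. Let $X'$ be an independent copy of $X$, and put $Y=2R_W+\sqrt3\,\varepsilon X'$. Then

$$\operatorname{Var}\big(R_S(x)\pm R_S(y)\big)\le\operatorname{Var}\big(Y(x)\pm Y(y)\big)\qquad\text{for all }x,y.$$

For $p<\infty$, taking $x=y$ and integrating the Gaussian $p$-th moments gives $|||R_S|||\le|||Y|||$. For $p=\infty$, the same bound follows from the Sudakov–Fernique inequality on the index set $D\times\{-1,1\}$. Hence

$$|||R_S|||\le2|||R_W|||+2\varepsilon|||X|||.\tag{7}$$

Now let $S_0$ be spanned by $s$ point evaluations, and apply (7) to the Gaussian element $R_{S_0}$ in place of $X$. Its residuals with respect to $S$ and $W$ are $R_{S_0+S}$ and $R_{S_0+W}$. Also $|||R_{S_0+W}|||\le|||R_W|||$, because $R_W$ is the sum of $R_{S_0+W}$ and an independent centered term. Taking infima over $S_0$ and $W$ in (1) proves (3).

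For the last assertion, take $b=\lceil r\rceil+2$ and apply (3) successively with $n=1,2,4,\dots$. After the step with $n=2^j$, at most $8b\,2^j$ points have been used. The corresponding minimal error $E_j$ satisfies

$$2^{jr}E_j\le2A+\tfrac12\,2^{(j-1)r}E_{j-1},\qquad E_{-1}\le A.$$

Thus $E_j\le4A2^{-jr}$, and monotonicity completes the proof. ∎

### 5.6. Proof of Theorem 4.1

We use the following result of Indyk, Price and Woodruff [21, Section 3]. There are an absolute constant $K\ge1$ and a randomized adaptive algorithm that uses $O(\log\log N)$ linear measurements of $y\in\mathbb R^N$. If $y_j\ne0$ and $|y_j|\ge K(\sum_{i\ne j}y_i^2)^{1/2}$, the algorithm returns $j$ with probability at least $1/2$. The next lemma is a standard consequence; compare [19].

**Lemma 5.2.** *For $n\ge2$ and $N\ge16$, there is a randomized algorithm with at most $Cn\log n\log\log N$ linear measurements that returns a set $J$ and the values $y_i$, $i\in J$. If $\theta>0$ and*

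$$\sum_i\min(y_i^2,\theta^2)\le12n\theta^2,\tag{8}$$

*then, with probability at least $1-n^{-2}$, the set $J$ contains every $i$ with $|y_i|\ge\theta$.*

*Proof.* Distribute the indices independently and uniformly among $\lceil48K^2n\rceil$ buckets. Run the above algorithm on each bucket, and measure the returned coordinates.

Let $|y_j|\ge\theta$. By Markov's inequality, with probability at least $1/2$ the other indices in its bucket contribute at most $\theta^2/(2K^2)$ to the sum in (8). They are then all smaller than $\theta$ in modulus, and their Euclidean norm is at most $\theta/K$. So $j$ is found with probability at least $1/4$. There are at most $12n$ such indices, and $O(\log n)$ independent repetitions suffice. ∎

*Part (a) for spikes.* If $k\le n$, we read all coordinates. Otherwise, let $x$ lie in the unit ball of $\ell_u^k$, where $u=1/\tau\in\{1,2\}$. Condition (8) holds for $y=x$ and $\theta=n^{-1/u}$. We return the restriction of $x$ to $J$. On success the error is at most $\theta^{1-u/p}=n^{-\lambda}$, and it is always at most $1$. Since $\lambda\le1$, the root-mean-square error is at most $2n^{-\lambda}$.

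*Part (a) for the cube.* If $2^k\le n$, we read everything. Otherwise the part of $f_x$ on $\Sigma$ has norm at most $n^{-r}$, and we approximate it by zero. If $k\le n$, we read the remaining $k$ values.

For $k>n$, we combine Lemma 5.2 with the random scaling of precision sampling [22]. Let $\|x\|_1\le1$ and $\theta=1/n$. Put $y_\sigma=x_\sigma/\xi_\sigma$, with independent $\xi_\sigma$ uniform on $(0,1)$. Linear measurements of $y$ are linear measurements of $x$. Consider

$$T:=\sum_{\sigma:\ |y_\sigma|\ge\theta}\operatorname{sgn}(x_\sigma)\max(|x_\sigma|,\theta)\,\sigma\ \in\mathbb R^k .$$

The terms are included independently, with probabilities $\min(1,|x_\sigma|/\theta)$. Hence $\mathbb ET=\sum_\sigma x_\sigma\sigma$. In the normalized $L_2$ norm on $\{1,\dots,k\}$, which dominates the $L_p$ norm,

$$\mathbb E\|T-\mathbb ET\|_2^2\le\theta\sum_\sigma|x_\sigma|\le1/n .$$

The variables $\min(y_\sigma^2/\theta^2,1)$ are independent, lie in $[0,1]$, and have means at most $2|x_\sigma|/\theta$. By Chernoff's inequality, (8) fails with probability at most $2^{-12n}$.

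Lemma 5.2 with $N=2^k$ therefore lets us compute $T$, except with probability at most $2n^{-2}$. We clip the computed coordinates to $[-1,1]$. This does not increase the error and bounds it by $2$. The root-mean-square error is at most $Cn^{-1/2}=Cn^{-\lambda}$.

*Part (b).* It suffices to bound the average error of a deterministic algorithm on a random input.

For spikes, take $\pm e_i$ with uniform index and sign. With probability at least $3/4$, the algorithm misses $i$ and sees only zeros. Its output is then the same for both signs. So the error is at least $1$ with probability at least $3/8$.

For the cube, take $x=e_\sigma$ with $\sigma$ uniform. Consider a modified run in which every query in $\Sigma$ is answered by zero. Given this run, at least $3k/4$ bits of $\sigma$ are unseen, independent and uniform. The probability that $\sigma$ itself was queried is at most $(k/4)2^{-3k/4}\le1/8$, and otherwise the modified and true runs agree.

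With probability at least $1/2$, the output of the modified run differs from $\sigma_j$ by at least $1$ at half or more of the unseen positions $j$. Thus the true error is at least $3/8$ with probability at least $3/8$. ∎

### 5.7. Proof of Theorem 2.2

We first construct a Hilbert space $H_0$ whose rate is exactly $r$. For $j\ge1$, consider the functions $2^{-jr}\langle a,\cdot\rangle$ on the unit sphere of $\mathbb R^{2^j}$, with norm $|a|$. Normalize the surface measure so that $\|\langle a,\cdot\rangle\|_p=|a|$. Let $H_0$ be the $\ell_2$-sum of these spaces, on disjoint domains.

Reading all blocks with $2^j\le n$ costs at most $2n$ measurements and gives error $O(n^{-r})$. Conversely, apply Lemma 5.1 to an orthonormal basis of block $j$, with $k=2^{j-1}$. It gives $e_{2^{j-1}}^{\rm ran,all}\ge c2^{-jr}$ for every space that contains this block isometrically. If $\lambda=0$, we take $F=H_0$.

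If $\lambda>0$, set

$$k_j=2^{j^2},\qquad a_j=\min\big(2^{-j},\,k_j^{\lambda-r}\big),\qquad j\ge2.$$

Let $F$ be the $\ell_2$-sum, on disjoint domains, of $H_0$ and the blocks $F_{k_j}$, with the functions of block $j$ multiplied by $a_j$. This space satisfies the standing assumptions, and it is a Hilbert space in the Hilbert case.

Given $n$, apply Theorem 4.1(a) to each block with $j\le r\log_2n$, and approximate the other blocks $F_{k_j}$ by zero. The omitted blocks contribute $O(n^{-r})$. Each treated block also contributes $O(n^{-r})$, since $a_jn^{-\lambda}\le n^{-r}$ whenever $k_j>n$. Including $H_0$, we use $O(n\log^4n)$ measurements and obtain error $O(n^{-r}\log n)$. Together with the lower bound from $H_0$, this shows that $\mathrm{rate}(e_n^{\rm ran,all})=r$.

Finally, apply Theorem 4.1(b) to inputs supported on block $j$. It gives

$$e^{\rm ran,std}_{k_j/4}\ge c\,a_j=k_j^{-(r-\lambda)_+-o(1)} .$$

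Hence $\mathrm{rate}(e_n^{\rm ran,std})\le(r-\lambda)_+$. ∎

## 6. Conclusions

We determined the power of function values for $L_p$ approximation in the randomized and average-case settings, for all rates and all $1\le p\le\infty$. For finite $p$, coherence-optimal sampling attains the best possible general rate in the randomized setting, once it is applied to a suitable subspace and measure. The unavoidable loss is $(1/2-1/p)_+$ in Hilbert spaces, with an additional $1/2$ in Banach spaces. For Gaussian measures, a greedy selection based on a regularized Christoffel function preserves every polynomial error bound up to a constant. We have not optimized the logarithmic factors in the randomized setting, and we make no claim about the cost of computing the subspaces and weights.
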